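\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,url,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bbB}{\mathbb{B}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\Gam}{\Gamma}
\newcommand{\Del}{\Delta}
\newcommand{\Lam}{\Lambda}
\newcommand{\sig}{\sigma}
\newcommand{\bs}{\backslash}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\lra}{\longrightarrow}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\PU}{PU}
\DeclareMathOperator{\Fun}{Fun}

\title{Ball quotients with the cohomology of their pro-$2$ fundamental groups}
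\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\Gam_k$ be the principal congruence subgroup of level $(1+i)^k$, $k \ge 1$, in the Picard modular group $\PU(2,1;\bbZ[i])$. This paper proves that $\Gam_k$ has the same mod $2$ cohomology as its pro-$2$ completion. In other words, these lattices satisfy the pro-$2$ form of goodness in the sense of Serre. Consequently, all of their cohomology with $\bbZ/2^r$ coefficients, including the middle degree, comes from the profinite completion, and all of their central extensions by $\bbZ$ are residually finite. The proof also shows that the compact Hirzebruch--Kummer surfaces of the complete quadrangle with exponent $2^r \ge 8$ are pro-$2$ $K(\pi,1)$ spaces. The main step is to find a tower of covers whose limiting cohomology ring is Koszul.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{sec:Intro}
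%%%%%%%%%%%%%%%%%%%%

Following Serre \cite[\S I.2.6]{Serre}, a group $\Del$ is \emph{good} when $\Del$ and its profinite completion $\wh{\Del}$ have the same cohomology with all finite coefficients. There is a parallel notion for the pro-$p$ completion $\Del^{(p)}$. One says that $\Del$ is \emph{cohomologically $p$-complete} if
\begin{equation}\label{eq:Complete}
H^j(\Del^{(p)}, \bbF_p) \lra H^j(\Del, \bbF_p)
\end{equation}
is bijective for every $j$. Free groups, orientable surface groups, pure braid groups, and right-angled Artin groups have this property for every prime; see \cite{LinnellSchick, Lorensen}. Both conditions say that cohomology classes die in finite covers, and the second requires the covers to be Galois of $p$-power degree. For the fundamental group of an aspherical variety, they say that the variety remains a $K(\pi,1)$ in the \'etale or the pro-$p$ \'etale sense.

Lattices in $\PU(n,1)$, $n \ge 2$, are a basic open case: none is known to be good, and none is known not to be \cite{Stover, Kammeyer}. For cocompact arithmetic lattices of simplest type, Stover \cite{Stover} showed that the profinite completion virtually has nonzero $\bbF_p$ cohomology in all degrees up to $2n$ when $p$ is large. For congruence lattices he also showed that integral classes of degree less than $\frac{n+1}{2}$ virtually come from the profinite completion modulo large primes. Those classes are pulled back from Albanese varieties, and the method does not address the full cohomology in the middle degree, which accounts for the Euler characteristic. The purpose of this paper is to exhibit lattices for which finite quotients see every class in every degree, at the prime $2$.

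Let $\Gam = \PU(2,1;\bbZ[i])$ be the Picard modular group of the hermitian form $\mathrm{diag}(1,1,-1)$ over the Gaussian integers. It is a nonuniform arithmetic lattice acting on the ball $\bbB^2$. Write $\Gam_k$ for its principal congruence subgroup of level $(1+i)^k$.

\begin{thm}\label{thm:Main}
For every $k \ge 1$, the lattice $\Gam_k < \PU(2,1)$ is cohomologically $2$-complete.
\end{thm}

The groups $\Gam_k$ embed in their pro-$2$ completions and are torsion-free for large $k$. They appear to be the first torsion-free lattices in $\PU(n,1)$, $n \ge 2$, known to be cohomologically $p$-complete for some $p$. Theorem \ref{thm:Main} has the following consequences, the first two of which apply in particular to $\Gam$ itself.

\begin{cor}\label{cor:Main}
Suppose $\Gam_k \le \Del \le \Gam$ for some $k \ge 1$.
\begin{enumerate}
\item Let $M$ be a $\Del$-module of $2$-power order on which $\Gam_k$ acts through a $2$-group, for instance $M = \bbZ/2^r$. Then $H^j(\wh{\Del}, M) \to H^j(\Del, M)$ is split surjective for all $j$ and bijective for $j \le 2$.
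\item Every class in $H^j(\Del, \bbZ)$, $j > 0$, becomes divisible by any given power of $2$ on a subgroup of finite index. Every central extension of $\Del$ by $\bbZ$ is residually finite.
\item If $\Gam_k$ is torsion-free, then $\Gam_k^{(2)}$ is torsion-free of cohomological dimension $3$.
\end{enumerate}
\end{cor}

\begin{proof}
Let $N$ range over the subgroups of $2$-power index in $\Gam_k$ that are normal in $\Gam$. These define the pro-$2$ topology on $\Gam_k$, so Theorem \ref{thm:Main} and Lemma \ref{lem:Criterion} below give $\varinjlim H^j(N, \bbF_2) = 0$ for $j > 0$. The same then holds with coefficients in $M$, on which small $N$ act trivially. By the Hochschild--Serre spectral sequence, $H^j(\varprojlim \Del/N, M) \to H^j(\Del, M)$ is bijective. It factors through $H^j(\wh{\Del}, M)$, and restriction from $\wh{\Del}$ is always injective for $j \le 2$ \cite[\S I.2.6]{Serre}. This proves 1.

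The case $M = \bbZ/2^r$ gives the divisibility in 2. If $\wt{\Del}$ is a central extension of $\Del$ by $\bbZ$, it follows that $\wt{\Del}/2^r\bbZ$ contains some $N \times \bbZ/2^r$ with finite index. Thus $\wt{\Del}/2^r\bbZ$ is residually finite for all $r$, and hence so is $\wt{\Del}$.

In 3, $\Gam_k \bs \bbB^2$ is an open $4$-manifold with at least three ends (see the proof of Theorem \ref{thm:Main}). Hence $H^3(\Gam_k^{(2)}, \bbF_2) \neq 0$ and $H^4(\Gam_k^{(2)}, \bbF_2) = 0$. This determines the cohomological dimension of a pro-$2$ group, and finite dimension excludes torsion.
\end{proof}

Residual finiteness of the central extensions obtained by lifting to covering groups of $\PU(n,1)$ was proved by Stover and Toledo for cocompact arithmetic lattices of simplest type \cite{StoverToledo} and by Hill for nonuniform arithmetic lattices with $n = 2$ \cite{Hill}. Corollary \ref{cor:Main} covers all of $H^2(\Gam_k, \bbZ)$, whose rank grows at least linearly in the covolume.

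Theorem \ref{thm:Main} is a case of a result that also applies to projective surfaces. Let $Y$ be the blowup of $\bbP^1 \times \bbP^1$ at the three points $(a,a)$, $a \in \{0,1,\infty\}$. It contains ten curves with normal crossings: the exceptional curves $E_a$, the proper transforms $V_a$ and $H_a$ of $\{a\} \times \bbP^1$ and $\bbP^1 \times \{a\}$, and the proper transform $D$ of the diagonal. Give each of these curves a weight $w \in \{2,4,8,\dots\} \cup \{\infty\}$, and let $\calY_w$ be the resulting orbifold, where curves of weight $\infty$ are removed. Call a connected orbifold $\calY$ a \emph{pro-$2$ $K(\pi,1)$} if $H^*(\pi_1(\calY)^{(2)}, \bbF_2) \to H^*(\calY, \bbF_2)$ is bijective.

\begin{thm}\label{thm:MainTech}
Suppose that
\begin{equation}\label{eq:Weights}
w(V_a) \ge 4, \qquad w(H_a) \ge 4, \qquad w(D) \ge 2, \qquad w(E_a) \ge 8
\end{equation}
for $a = 0, 1, \infty$. Then $\calY_w$ is a pro-$2$ $K(\pi,1)$, and it has a Galois cover of $2$-power degree that is a manifold.
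\end{thm}

The surface $Y$ is also the blowup of $\bbP^2$ at the vertices of a complete quadrangle. When all ten weights equal $m$, the orbifold $\calY_w$ has a smooth Galois cover with group $(\bbZ/m)^5$, the \emph{Hirzebruch--Kummer surface} of exponent $m$ \cite{Hirzebruch}. Being a pro-$2$ $K(\pi,1)$ passes to Galois covers of $2$-power degree, so the following is immediate.

\begin{cor}\label{cor:Kummer}
For $r \ge 3$, the Hirzebruch--Kummer surface of the complete quadrangle with exponent $2^r$ is a pro-$2$ $K(\pi,1)$. The maximal pro-$2$ quotient of its algebraic fundamental group is a Poincar\'e duality group of dimension $4$.
\end{cor}

\subsubsection*{Comments on the main results}

\begin{rem}
This paper does not decide whether $\Gam$ is good. That would require killing cohomology at odd primes, and on all subgroups of finite index rather than only those open in the pro-$2$ topology of $\Gam_1$.
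\end{rem}

\begin{rem}
No cocompact lattice is shown here to be cohomologically $2$-complete, though one misses by a single weight. The cocompact Deligne--Mostow lattice with parameters $(3,3,3,3,4)/8$ \cite{DM} has quotient $\calY_w$, where $V_\infty, H_\infty, E_0, E_1$ have weight $8$ and the other six curves have weight $4$. Only $E_\infty$ violates \eqref{eq:Weights}. Thus Theorem \ref{thm:MainTech} applies after doubling the weight on one totally geodesic curve, and the surfaces in Corollary \ref{cor:Kummer} are branched covers of this compact ball quotient. See \cite{Zheng} for negatively curved metrics on such covers.
\end{rem}

\begin{rem}
Some lower bound on the weights is needed. The Hirzebruch--Kummer surface of exponent $2$ is a K3 surface, hence simply connected.
\end{rem}

\subsubsection*{Comments on the proofs and organization of the paper}

The proof uses no automorphic forms. For the smallest weights in \eqref{eq:Weights}, $\calY_w$ is covered by blowups of products $C \times C$ of curves, with orbifold locus given by graphs of automorphisms of $C$ and the exceptional curves. Descriptions of ball quotients of this kind appear for example in \cite{StoverProducts}. As $C$ goes up a tower, its cohomology disappears, and what remains is a ring determined by the incidence pattern of the graphs. The main point is that this ring is Koszul. A theorem of Positselski and Vishik \cite{PV} then shows that it is the cohomology of a pro-$2$ group; the analogous link between Koszul algebras and rational $K(\pi,1)$ spaces is due to Papadima and Yuzvinsky \cite{PY}. Section \ref{sec:Proof} proves Theorems \ref{thm:Main} and \ref{thm:MainTech} assuming the Koszul property, which is established in Section \ref{sec:Koszul}.

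%%%%%%%%%%%%%%%%%%%%
\section{Proofs of the main results}\label{sec:Proof}
%%%%%%%%%%%%%%%%%%%%

From now on all cohomology has coefficients in $\bbF_2$. The fundamental group and cohomology of an orbifold are those of its classifying space. An inverse system of spaces $(X_n)$ is \emph{acyclic} if $\varinjlim H^*(X_n) = \bbF_2$. For a profinite set $P$, $\Fun(P, V)$ denotes the locally constant functions from $P$ to $V$. A connected graded algebra $R$ is \emph{Koszul} if $\mathrm{Tor}_j^R(\bbF_2, \bbF_2)$ is concentrated in internal degree $j$ for each $j$. As in \cite{PV}, the graded pieces may be infinite dimensional. Koszul algebras are quadratic.

A \emph{configuration} consists of a profinite set $L$ of \emph{lines}, a profinite set $P$ of \emph{points}, and continuous maps $\ell_1, \dots, \ell_4 : P \to L$ such that $\ell_1(p), \dots, \ell_4(p)$ are distinct for each $p$. These four lines \emph{pass through} $p$. Two distinct lines \emph{meet} if they pass through a common point. The configuration is \emph{sparse} if:
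\begin{itemize}
\item[(S1)] two distinct lines pass through at most one common point;
\item[(S2)] a line not passing through $p$ meets at most two of the lines through $p$.
\end{itemize}

Consider the graded ring
\[
Q = \bbF_2[y_1, y_2, y_3, y_4] \big/ \big( (y_1+y_2)(y_3+y_4),\ (y_1+y_3)(y_2+y_4) \big).
\]
The sum of the two relations is $(y_1+y_4)(y_2+y_3)$, so $Q$ is symmetric in the $y_i$. Let $r_i : Q \to \bbF_2[y]$ send $y_i$ to $y$ and the other generators to $0$, and set $J = \bigcap \ker(r_i)$. Given a configuration, define a graded ring $R(L,P)$ as follows. In degree $0$ it is $\bbF_2$. In degree $j > 0$ it consists of the pairs
\[
(s,t) \in \Fun(P, Q^j) \times \Fun(L, \bbF_2\, y^j)
\]
with $r_i(s(p)) = t(\ell_i(p))$ for all $p$ and $i$. Multiplication is pointwise. The classes $y_i^j$ show that there is an exact sequence
\begin{equation}\label{eq:Rexact}
0 \lra \Fun(P, J^j) \lra R(L,P)^j \lra \Fun(L, \bbF_2) \lra 0
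\end{equation}
for each $j > 0$. The following result is proved in Section \ref{sec:Koszul}.

\begin{thm}\label{thm:Koszul}
For every sparse configuration, $R(L,P)$ is Koszul.
\end{thm}

To apply it, let $\calY$ be a connected orbifold with finitely generated fundamental group. Call a connected Galois cover of $2$-power degree a \emph{$2$-cover}, and set $\wt{H}^j(\calY) = \varinjlim H^j(\calY')$, where $\calY'$ ranges over the pointed $2$-covers.

\begin{lem}\label{lem:Criterion}
\begin{enumerate}
\item The orbifold $\calY$ is a pro-$2$ $K(\pi,1)$ if and only if $\wt{H}^j(\calY) = 0$ for all $j > 0$. In particular, a $2$-cover of $\calY$ is a pro-$2$ $K(\pi,1)$ if and only if $\calY$ is.
\item If $(\calZ_n)$ is a tower of $2$-covers of $\calY$ and $R = \varinjlim H^*(\calZ_n)$ is Koszul, then $\calY$ is a pro-$2$ $K(\pi,1)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $(\calZ_n)$ be any tower of $2$-covers, $R = \varinjlim H^*(\calZ_n)$, and $K \le \pi_1(\calY)^{(2)}$ be the intersection of the corresponding open subgroups. There is a spectral sequence
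\[
H^i\big(K, \wt{H}^j(\calY)\big) \Longrightarrow R^{i+j}
\]
with edge map $\phi : H^*(K) \to R$. If $\wt{H}^j(\calY) = 0$ for all $j > 0$, then $\phi$ is bijective. Otherwise, take the least $j > 0$ with $\wt{H}^j(\calY) \neq 0$. In the exact sequence
\[
H^j(K) \lra R^j \lra \wt{H}^j(\calY)^K \lra H^{j+1}(K) \lra R^{j+1}
\]
the middle term is nonzero because $K$ is pro-$2$, so $\phi$ is not bijective. The constant tower $\calZ_n = \calY$ now gives the first claim. The second follows because every $2$-cover of a $2$-cover of $\calY$ is dominated by a $2$-cover of $\calY$.

For 2, it remains to show that $\phi$ is bijective when $R$ is Koszul. The main theorem of \cite{PV} states that the cohomology ring $H$ of a pro-$p$ group is quadratic provided that (a) $H^2$ is generated by $H^1$, (b) all cubic relations in the subalgebra generated by $H^1$ follow from the quadratic ones, and (c) the quadratic algebra $\mathrm{q}H$ defined by $H^1$ and $H^2$ is Koszul. Take $H = H^*(K)$. Since $\wt{H}^1(\calY) = 0$, the map $\phi$ is bijective in degree $1$ and injective in degree $2$. As $R$ is quadratic, it follows that (a) holds and that the composite $\mathrm{q}H \to H \to R$ is an isomorphism. This gives (b) and (c). Therefore $H = \mathrm{q}H$, and $\phi$ is bijective.
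\end{proof}

The next lemma is a standard form of Smith theory.

\begin{lem}\label{lem:Smith}
Let $(X_n)$ be an acyclic tower of smooth complex varieties of the same dimension, and let an involution $\tau$ act compatibly on them. Then the system of fixed sets $(X_n^\tau)$ is acyclic.
\end{lem}

\begin{proof}
For $j$ larger than the real dimension of $X_n$, restriction is an isomorphism on Borel equivariant cohomology \cite[Ch.\ VII]{Bredon}:
\[
H^j_{\langle \tau \rangle}(X_n) \cong H^j_{\langle \tau \rangle}(X_n^\tau) = \bigoplus\nolimits_i H^i(X_n^\tau).
\]
The limit of the left side is $H^j(\bbZ/2) = \bbF_2$. Hence the fixed sets are nonempty and the limit of their total cohomology is one dimensional.
\end{proof}

The relevant configuration comes from the orbifold $\bbP^1$ with weight $4$ at $0$, $1$, and $\infty$. Its maximal abelian cover is the Fermat quartic $C_0$, which has genus $3$ and Galois group $L_0 = (\bbZ/4)^2$. The inertia groups over the three points are
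\begin{equation}\label{eq:Inertia}
\langle (1,0) \rangle, \qquad \langle (0,1) \rangle, \qquad \langle (1,1) \rangle.
\end{equation}
Let $C_{n+1}$ be the mod $2$ homology cover of $C_n$. Then $H^i(C_n) \to H^i(C_{n+1})$ is zero for $i > 0$, so $(C_n)$ is acyclic.

Let $L_n$ be the Galois group of $C_n \to \bbP^1$, and identify each $g \in L_n$ with its graph in $C_n \times C_n$. Let $P_n \subset C_n \times C_n$ be the preimage of the three points $(a,a)$. Distinct graphs intersect only in $P_n$. Each point of $P_n$ lies on four graphs, which are pairwise transverse and have distinct images in $L_0$. Number these four graphs according to a fixed ordering of $L_0$. The numberings are compatible as $n$ varies, so $L = \varprojlim L_n$ and $P = \varprojlim P_n$ form a configuration.

\begin{prop}\label{prop:Sparse}
This configuration $(L,P)$ is sparse.
\end{prop}

\begin{proof}
The group $L$ acts on the set $\wt{C} = \varprojlim C_n$, and $g$ passes through $(b,b') \in P$ if and only if $gb = b'$. Call a nontrivial element of $L$ \emph{elliptic} if it fixes a point of $\wt{C}$. Thus $g$ and $h$ meet exactly when $g^{-1}h$ is elliptic. A nontrivial point stabilizer maps isomorphically onto one of the groups \eqref{eq:Inertia}. Every elliptic element therefore has a power of order $2$, which has a single fixed point in $\wt{C}$ by Lemma \ref{lem:Smith}. This proves (S1).

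The kernel $\Pi$ of $L \to L_0$ is the pro-$2$ completion of $\pi_1(C_0)$, and it contains no elliptic element. A closed subgroup of infinite index in $\Pi$ has trivial $H^2$, since $H^2$ of a closed surface dies in a double cover. It is therefore a free pro-$2$ group. Open subgroups of $\Pi$ are nonabelian. Hence every nontrivial closed abelian subgroup of $\Pi$ is isomorphic to $\bbZ_2$.

For (S2), let $c$ generate a nontrivial point stabilizer. One must show that a coset $\gamma \langle c \rangle \neq \langle c \rangle$ contains at most two elliptic elements. Suppose first that its image in $L_0$ is a nontrivial coset of the image of $\langle c \rangle$. This image is disjoint from one of the groups \eqref{eq:Inertia} and meets each of the other two once, so the claim holds.

In the remaining case one can choose $1 \neq \gamma \in \Pi$. If the coset contains three elliptic elements, they are $\gamma c$, $\gamma c^2$, and $\gamma c^3$. An elliptic element has the same order as its image in $L_0$, so $(\gamma c^2)^2 = (\gamma c)^4 = 1$. Setting $\gamma' = c \gamma c^{-1}$, these relations say that
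\[
c^2 \gamma c^{-2} = \gamma^{-1} \qquad \text{and} \qquad \gamma \gamma' \gamma^{-1} \gamma'^{-1} = 1.
\]
The closed subgroup generated by $\gamma$ and $\gamma'$ is thus a copy of $\bbZ_2$ on which $c$ acts by an automorphism with square $-1$. This is impossible, since $-1$ is not a square in $\bbZ_2$.
\end{proof}

The ring $Q$ is the cohomology of the local model at a point of $P_n$.

\begin{lem}\label{lem:Local}
Blow up the origin of a ball in $\bbC^2$, and give weight $2$ to the exceptional curve and to the proper transforms of four lines through the origin. The resulting orbifold has cohomology ring $Q$, where the $y_i$ are dual to the meridians of the four lines. Restriction to the local group at a general point of the $i^{th}$ line is $r_i$.
\end{lem}

\begin{proof}
Take the double cover branched over the four lines, and then a double cover branched over the preimage of the exceptional curve. The result is a disk bundle over a torus, so the orbifold is aspherical. Its fundamental group $G$ is generated by meridians $s_1, \dots, s_4$, subject to the relations that $z = s_1 s_2 s_3 s_4$ is central and $s_i^2 = z^2 = 1$. The characters $y_i$ dual to the $s_i$ are a basis of $H^1(G)$. Since $y_1(z) = 1$,
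\[
G \cong (\bbZ^2 \rtimes \{\pm 1\}) \times \bbZ/2.
\]
Every mod $2$ character of $\bbZ^2$ extends to $\bbZ^2 \rtimes \{\pm 1\}$. By the Leray--Hirsch and K\"unneth theorems, $H^*(G)$ is generated in degree $1$ and has Hilbert series $(1+t)^2/(1-t)^2$.

There is a homomorphism $G \to \bbZ/2 * \bbZ/2$ sending $s_1, s_2$ to the first generator and $s_3, s_4$ to the second. The two standard characters of the free product have cup product zero, so $(y_1+y_2)(y_3+y_4) = 0$. Sending instead $s_1, s_4$ to the first generator and $s_2, s_3$ to the second gives $(y_1+y_4)(y_2+y_3) = 0$. Thus $Q$ maps onto $H^*(G)$. The two quadrics defining $Q$ are coprime, so $Q$ has the same Hilbert series, and the map is an isomorphism. The last statement is clear in degree $1$, hence in all degrees.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:MainTech}]
First suppose that all the inequalities \eqref{eq:Weights} are equalities. Let $\calZ_n$ be the blowup of $C_n \times C_n$ along $P_n$, with weight $2$ on the exceptional curves and on the proper transforms of the graphs. Near a point of $P_n$ the map to $\bbP^1 \times \bbP^1$ is $(u,v) \mapsto (u^4, v^4)$. It therefore lifts to a finite map of blowups, branched to order $4$ over the curves $E_a$, $V_a$, and $H_a$. Hence $\calZ_n$ is a $2$-cover of $\calY_w$ with group $L_n \times L_n$. Moreover, $\calZ_{n+1}$ is the pullback of $\calZ_n$ under the unbranched cover $C_{n+1} \times C_{n+1} \to C_n \times C_n$.

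Consider the Leray spectral sequence of $f : \calZ_n \to C_n \times C_n$. One has $f_* \bbF_2 = \bbF_2$. For $j > 0$, the stalk of $R^j f_* \bbF_2$ is zero off the graphs, is $H^j(\bbZ/2) = \bbF_2$ at a point on exactly one graph, and is $Q^j$ at a point of $P_n$. By Lemma \ref{lem:Local}, the maps from the last kind of stalk to nearby stalks are the $r_i$. Thus the global sections of $R^j f_* \bbF_2$ are $R(L_n, P_n)^j$, and there is an exact sequence of sheaves
\[
0 \lra \bigoplus_{p \in P_n} J^j_{p} \lra R^j f_* \bbF_2 \lra \bigoplus_{g \in L_n} (\bbF_2)_{g} \lra 0.
\]
Here the left term is a skyscraper sheaf and the right term is a sum of constant sheaves on the graphs. For $i, j > 0$ it follows that
\[
H^i(C_n \times C_n, R^j f_* \bbF_2) = \bigoplus_{g \in L_n} H^i(C_n).
\]
Each graph at level $n+1$ maps to a graph at level $n$ by a copy of $C_{n+1} \to C_n$, so these groups die at the next level. So does $H^i(C_n \times C_n)$ for $i > 0$. In the limit only the column $i = 0$ remains, and the edge map is a ring isomorphism
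\[
\varinjlim H^*(\calZ_n) \cong \varinjlim R(L_n, P_n) = R(L,P).
\]
Proposition \ref{prop:Sparse}, Theorem \ref{thm:Koszul}, and Lemma \ref{lem:Criterion} now show that $\calY_w$ is a pro-$2$ $K(\pi,1)$.

Since $J^1 = 0$, one has $R(L,P)^1 = \Fun(L, \bbF_2)$. For large $n$, every function factoring through $L_0$ is represented by a class in $H^1(\calZ_n)$. These classes restrict onto $Q^1$ over every point of $P_n$. Each local group of $\calZ_n$ is conjugate into one of the groups $\langle s_i, z \rangle$ from the proof of Lemma \ref{lem:Local}, and $Q^1$ separates the elements of such a group. The elementary abelian cover of $\calZ_n$ defined by these classes is therefore a manifold, as is its Galois closure over $\calY_w$. This proves the theorem for the smallest weights.

Now suppose the theorem holds for $w$, and let $B$ be one of the ten curves with $w(B)$ finite. It suffices to prove the theorem for the weights $w'$ obtained by replacing $w(B)$ with $2w(B)$ or with $\infty$. Let $(X_n)$ be a cofinal tower of $2$-covers of $\calY_w$ consisting of manifolds. It is acyclic by Lemma \ref{lem:Criterion}. The preimage $B_n \subset X_n$ of $B$ is a smooth curve whose components are permuted transitively by the Galois group.

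Choose compatible components $B_n^0 \subset B_n$. They are fixed pointwise by a cyclic subgroup of order $w(B)$ in $\pi_1(\calY_w)^{(2)}$. If $\tau$ is the involution in this subgroup, then $B_n^0$ is a connected component of $X_n^\tau$. Hence $\varinjlim H^*(B_n^0)$ is a quotient of $\varinjlim H^*(X_n^\tau)$, and $(B_n^0)$ is acyclic by Lemma \ref{lem:Smith}. By finite dimensionality, for each $n$ there is an $m$ such that $H^i(B_n^0) \to H^i(B_m^0)$ vanishes for $i > 0$. By transitivity, the same is true of $H^i(B_n) \to H^i(B_m)$.

Let $\calZ_n'$ be $X_n$ with weight $2$ along $B_n$ if $w'(B) = 2w(B)$, and let it be $X_n \ssm B_n$ if $w'(B) = \infty$. These are $2$-covers of $\calY_{w'}$. Set $L' = \varprojlim \pi_0(B_n)$. The nonzero higher direct images under $\calZ_n' \to X_n$ are constant sheaves $\bbF_2$ on $B_n$. They occur in all positive degrees in the first case and only in degree $1$ in the second. The Leray spectral sequence shows as above that $\varinjlim H^*(\calZ_n')$ is $R(L', \emptyset)$ in the first case. In the second case it is $\bbF_2 \oplus \Fun(L', \bbF_2)$, concentrated in degrees $0$ and $1$. Both rings are Koszul, so $\calY_{w'}$ is a pro-$2$ $K(\pi,1)$. Finally, in the first case the constant function $1$ on $L'$ defines a manifold double cover of $\calZ_n'$ for large $n$, and in the second case $\calZ_n'$ is already a manifold.
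\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Main}]
By \cite{HPV, HV}, the Baily--Borel compactification of $\Gam_1 \bs \bbB^2$ is $\bbP^2$. The orbifold locus consists of a smooth conic and three of its tangent lines, all of weight $4$, and the cusps are the three points of tangency. See also \cite{Matsumoto}.

The double cover of $\bbP^2$ branched over the conic is $\bbP^1 \times \bbP^1$. The conic lifts to the diagonal, and each tangent line lifts to one fiber of each ruling. Thus $\Gam_1 \bs \bbB^2$ is doubly covered by $\calY_w$, where
\[
w(V_a) = w(H_a) = 4, \qquad w(D) = 2, \qquad w(E_a) = \infty.
\]
This is the Deligne--Mostow orbifold with parameters $(2,2,2,1,1)/4$. By Theorem \ref{thm:MainTech} and Lemma \ref{lem:Criterion}, $\Gam_1 \bs \bbB^2$ is a pro-$2$ $K(\pi,1)$, and so are its $2$-covers $\Gam_k \bs \bbB^2$. Since $\bbB^2$ is contractible, this is the statement that \eqref{eq:Complete} is bijective for $\Del = \Gam_k$ and $p = 2$.
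\end{proof}

%%%%%%%%%%%%%%%%%%%%
\section{The Koszul property}\label{sec:Koszul}
%%%%%%%%%%%%%%%%%%%%

This section proves Theorem \ref{thm:Koszul}. The ring $R(L,P)$ will be identified with the cohomology of an algebra having one generator for each line, and that cohomology will be computed by splitting the algebra as an amalgamated product.

Here an \emph{algebra} $A = \bigoplus A^d$ is a connected graded algebra in the category of profinite $\bbF_2$-vector spaces, and tensor products are completed. This category is dual to the category of vector spaces, so short exact sequences split and both tensor products and cofiltered limits are exact. For $j \ge 1$, let $C^j(A)$ be the direct sum of the continuous duals of the graded pieces of $(A^{>0})^{\otimes j}$. With the differential dual to the bar differential, $C^*(A)$ computes the cohomology ring $H^*(A)$ in positive degrees.

The first lemma combines the freeness argument of Milnor and Moore \cite[\S 4]{MilnorMoore} with the normal form for amalgamated products \cite{Cohn}. A proof is included because it is needed one degree at a time.

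\begin{lem}\label{lem:Amalgam}
Let $f_i : A_0 \to A_i$, $1 \le i \le r$, be morphisms of Hopf algebras, and let $A$ be the amalgamated product of the $A_i$ over $A_0$.
\begin{enumerate}
\item Suppose the $f_i$ are injective in degrees less than $d$, and let $K \subset A_0^d$ be the sum of their kernels in degree $d$. Then the kernel of $A_0^d \to A^d$ is $K$, and the kernel of $A_i^d \to A^d$ is $f_i(K)$.
\item If $r = 2$ and the $f_i$ are injective, then the square formed by $C^*(A)$, $C^*(A_1)$, $C^*(A_2)$, and $C^*(A_0)$ is homotopy cartesian. That is, its total complex is exact.
\end{enumerate}
\end{lem}

\begin{proof}
In 1, $K$ maps to zero in $A$, and it consists of primitive elements because the $f_i$ are injective in lower degrees. Dividing by the ideals generated by $K$ and the $f_i(K)$ preserves the Hopf structures and does not change $A$. One may thus assume that the $f_i$ are injective in degrees at most $d$, and must prove the same for $A_i \to A$.

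Lift $\bbF_2 \otimes_{A_0} A_i$ to a graded subspace $V_i = \bbF_2 \oplus V_i^+$ of $A_i$. Multiplication $A_0 \otimes V_i \to A_i$ is surjective by induction on degree. Compose it with the coproduct and with projection of the second factor to $\bbF_2 \otimes_{A_0} A_i = V_i$. The composite sends $a \otimes v$ to $f_i(a) \otimes v$ plus terms whose second factor has lower degree. Hence $A_0 \otimes V_i \to A_i$ is bijective in degrees at most $d$.

Let $W$ be the sum of the spaces $V_{i_1}^+ \otimes \cdots \otimes V_{i_m}^+$, $m \ge 0$, with consecutive indices distinct. Let $W_i$ be the sum of those not beginning with $V_i^+$. For each $i$,
\[
A_0 \otimes W = A_0 \otimes V_i \otimes W_i \cong A_i \otimes W_i
\]
in degrees at most $d$. The truncation of $A_0 \otimes W$ is thus a left $A_i$-module for each $i$. These structures agree on $A_0$, so it is an $A$-module. The map $a \mapsto a \cdot 1$ is injective on $A_i$ in degrees at most $d$, which proves 1.

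In 2, no truncation is needed. Multiplication $A_0 \otimes W \to A$ is $A$-linear and sends $1$ to $1$, so it is onto, and $a \mapsto a \cdot 1$ is a left inverse. Therefore $A$ is free as a left module over $A_0$, $A_1$, and $A_2$, on $W$, $W_1$, and $W_2$ respectively. The resulting sequence of right $A$-modules
\[
0 \lra \bbF_2 \otimes_{A_0} A \lra (\bbF_2 \otimes_{A_1} A) \oplus (\bbF_2 \otimes_{A_2} A) \lra \bbF_2 \lra 0
\]
is the exact sequence $0 \to W \to W_1 \oplus W_2 \to \bbF_2 \to 0$. By freeness, the natural map from the bar complex of $A_i$ to the bar complex of $A$ with coefficients in $\bbF_2 \otimes_{A_i} A$ is a quasi-isomorphism. Dualizing gives 2.
\end{proof}

The ring $Q$ is a complete intersection of quadrics, hence Koszul \cite[Ch.\ 2]{PP}. Its quadratic dual is
\[
\Lam = \bbF_2 \langle x_1, \dots, x_4 \rangle \big/ \big( x_i^2,\ [z, x_i],\ z^2 \big), \qquad z = x_1 + x_2 + x_3 + x_4.
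\]
Indeed, the listed relations span an $8$-dimensional space orthogonal to the relations of $Q$, and $\dim Q^2 = 8$. Thus $H^*(\Lam) = Q$, with $H^j(\Lam)$ in internal degree $j$. Since the characteristic is $2$, $\Lam$ is a Hopf algebra with the $x_i$ primitive.

For $I \subseteq \{1,2,3,4\}$, let $\Lam_I$ be the Hopf subalgebra generated by the $x_i$ with $i \in I$. Replacing $x_4$ by $z$ in the presentation gives $\Lam = N[z]/(z^2)$, where
\[
N = \Lam_{\{1,2,3\}} = \bbF_2 \langle x_1, x_2, x_3 \rangle \big/ \big( x_1^2,\ x_2^2,\ x_3^2,\ \sig^2 \big), \qquad \sig = x_1 + x_2 + x_3.
\]
There is a homomorphism from $N$ to $\bbF_2 \langle x_1, x_2 \rangle / (x_1^2, x_2^2)$ fixing $x_1, x_2$ and sending $x_3$ to $x_1$. By symmetry, it follows that
\begin{equation}\label{eq:TwoFree}
\text{for $|I| \le 2$, the relations of $\Lam_I$ are generated by the $x_i^2$.}
\end{equation}

Fix a sparse configuration $(L,P)$. The set of pairs of lines that meet is closed in $L \times L$ and disjoint from the diagonal. Hence $L$ has a finite partition into clopen sets that are \emph{parallel}, meaning that no two of their members meet. For a closed subset $S \subseteq L$, put $I_S(p) = \{ i : \ell_i(p) \in S \}$. Note that $I_S(p') \subseteq I_S(p)$ for $p'$ near $p$.

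Let $A_S$ be the algebra generated in degree $1$ by the free profinite vector space on elements $x_g$, $g \in S$, with the following relations:
\begin{itemize}
\item $x_g^2 = 0$ for all $g \in S$;
\item for each $p \in P$, the $x_{\ell_i(p)}$ with $i \in I_S(p)$ satisfy the relations of $\Lam_{I_S(p)}$.
\end{itemize}
This is a Hopf algebra with the $x_g$ primitive. In each degree its relations come in finitely many families, parametrized by $S$ and by the closed sets $\{ p : I \subseteq I_S(p) \}$. Exactness of cofiltered limits therefore gives
\begin{equation}\label{eq:Continuity}
A_{\bigcap S_\alpha} = \varprojlim A_{S_\alpha}
\end{equation}
for any downward directed family of closed sets $S_\alpha$.

\begin{lem}\label{lem:Star}
Let $g$ be a line and $S$ a closed set of lines, each of which meets $g$. Then $A_S \to A_{S \cup \{g\}}$ is injective.
\end{lem}

\begin{proof}
Let $P_g$ be the closed set of points on $g$. By (S1), the set of lines meeting $g$ is homeomorphic to $P_g \times \{1,2,3\}$. By (S2), a point outside $P_g$ lies on at most two lines of $S \cup \{g\}$, so by \eqref{eq:TwoFree} it imposes no relations beyond the squares.

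Let $F$ be a finite quotient of $P_g$, and let $N_F$ be the free product of copies $N_q$ of $N$ indexed by $q \in F$. The image of $S$ in $F \times \{1,2,3\}$ picks out a subset of the generators of each $N_q$. Let $N_{F,S} \subseteq N_F$ be the free product of the subalgebras that these subsets generate. Since $S$ is closed, the previous paragraph shows that the generators and relations of $A_S$ are the limits of those of the $N_{F,S}$. Thus $A_S = \varprojlim N_{F,S}$, and it suffices to extend each map $A_S \to N_F$ to $A_{S \cup \{g\}}$ after enlarging the target.

Let $\delta$ be the derivation of $N_F$ given on $N_q$ by the commutator with $\sig_q$, the sum of the three generators of $N_q$. In characteristic $2$, $\delta^2$ is again a derivation. On $N_q$ it is the commutator with $\sig_q^2 = 0$, so $\delta^2 = 0$. There is consequently an algebra $N_F \oplus N_F x$ in which $x^2 = 0$ and $[x, a] = \delta(a)$ for $a \in N_F$. In this algebra $x + \sig_q$ commutes with $N_q$ and with $x$, and it has square zero. Hence $x$ and the generators of $N_q$ satisfy the relations of $\Lam$, and $x_g \mapsto x$ defines the required extension.
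\end{proof}

\begin{prop}\label{prop:Injective}
For closed sets $S \subseteq S'$, the map $A_S \to A_{S'}$ is injective.
\end{prop}

\begin{proof}
Assume by induction that all such maps are injective in degrees less than $d$. Injectivity in degree $d$ is proved in three steps.

First let $S' = S \cup \{g\}$ with $g \notin S$. Let $S_0$ be the closed set of lines in $S$ that meet $g$. The presentations show that $A_{S'}$ is the amalgamated product of $A_S$ and $A_{S_0 \cup \{g\}}$ over $A_{S_0}$. By Lemma \ref{lem:Star}, the space $K$ in Lemma \ref{lem:Amalgam} is the kernel of $A_{S_0}^d \to A_S^d$. Its image in $A_S$ is zero, so $A_S^d \to A_{S'}^d$ is injective.

Next let $S' = S \cup T$, where $T$ is a closed parallel set disjoint from $S$. Let $\lambda$ be a continuous linear form on $A_S^d$. For each $g \in T$, the first step shows that $\lambda$ extends to $A_{S \cup \{g\}}^d$. By \eqref{eq:Continuity}, it factors through $A_{S \cup U}^d$ for some clopen neighborhood $U$ of $g$ in $T$. By compactness, $T$ has a finite clopen partition into sets $U_i$ such that $\lambda$ vanishes on the kernel of each map $A_S^d \to A_{S \cup U_i}^d$. Since $T$ is parallel, $A_{S'}$ is the amalgamated product of the $A_{S \cup U_i}$ over $A_S$. By Lemma \ref{lem:Amalgam}, $\lambda$ vanishes on the kernel of $A_S^d \to A_{S'}^d$. As $\lambda$ was arbitrary, this kernel is zero.

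Finally, if $S$ is clopen, then $L$ is obtained from $S$ by successively adding finitely many disjoint clopen parallel sets, so $A_S^d \to A_L^d$ is injective. By \eqref{eq:Continuity}, the same holds for every closed $S$. This map factors through $A_{S'}^d$, which completes the induction.
\end{proof}

The remaining task is to show that the cohomology of $A_S$ is determined at the points and lines. Let $\ol{C}^j(A_S)$ consist of the cochains vanishing on $x_g^{\otimes j}$ for all $g \in S$. The exact sequences
\begin{equation}\label{eq:Cbar}
0 \lra \ol{C}^j(A_S) \lra C^j(A_S) \lra \Fun(S, \bbF_2) \lra 0, \qquad j \ge 1,
\end{equation}
form an exact sequence of complexes, with zero differential on the right because $x_g^2 = 0$. Define $\ol{C}^*(\Lam_I)$ in the same way. It is zero for $|I| \le 1$, is exact for $|I| = 2$ by \eqref{eq:TwoFree}, and has cohomology $J$ when $\Lam_I = \Lam$. The restriction maps $\ol{C}^*(\Lam) \to \ol{C}^*(\Lam_I)$ are surjective.

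Since $I_S(p') \subseteq I_S(p)$ for $p'$ near $p$, the constant sheaf $\ol{C}^*(\Lam)$ on $P$ has a quotient $\calD_S$ whose stalk at $p$ is $\ol{C}^*(\Lam_{I_S(p)})$. Write $D^*(S)$ for its complex of global sections. Restricting along the maps $\Lam_{I_S(p)} \to A_S$ defines a map of complexes
\[
\rho_S : \ol{C}^*(A_S) \lra D^*(S),
\]
natural in $S$. To see that the restrictions form a section, use Proposition \ref{prop:Injective} to extend a cochain from $A_S$ to $A_L$. Its pullback under the map $\Lam \to A_L$ given by $p$ is locally constant in $p$. Near a given $p$, this pullback can be replaced by an element of $\ol{C}^*(\Lam)$ with the same restriction to $\Lam_{I_S(p)}$.

\begin{prop}\label{prop:Local}
For every closed $S \subseteq L$, $\rho_S$ is a quasi-isomorphism.
\end{prop}

\begin{proof}
Let $h^*(S)$ be the cohomology of the cone of $\rho_S$. On a profinite set, taking global sections is exact and commutes with filtered colimits. Together with \eqref{eq:Continuity}, this gives
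\begin{equation}\label{eq:hContinuity}
h^*\Big(\bigcap S_\alpha\Big) = \varinjlim h^*(S_\alpha)
\end{equation}
for every decreasing chain of closed sets.

Suppose that $T_1$ and $T_2$ are disjoint clopen subsets of $L$ such that no line of $T_1$ meets a line of $T_2$. Set $S_1 = S \ssm T_1$, $S_2 = S \ssm T_2$, and $S_0 = S_1 \cap S_2$. For each $p$, either
\[
I_S(p) = I_{S_1}(p) \quad \text{and} \quad I_{S_2}(p) = I_{S_0}(p),
\]
or the same holds with $S_1$ and $S_2$ exchanged. This has two consequences. First, the sequence
\[
0 \lra D^*(S) \lra D^*(S_1) \oplus D^*(S_2) \lra D^*(S_0) \lra 0
\]
is exact, as one checks on stalks. Second, $A_S$ is the amalgamated product of $A_{S_1}$ and $A_{S_2}$ over $A_{S_0}$. By Proposition \ref{prop:Injective}, Lemma \ref{lem:Amalgam}, and \eqref{eq:Cbar}, the corresponding square of complexes $\ol{C}^*$ is homotopy cartesian. Hence there are exact sequences
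\begin{equation}\label{eq:MV}
h^{j-1}(S_0) \lra h^j(S) \lra h^j(S_1) \oplus h^j(S_2).
\end{equation}

If the proposition fails, take the least $j$ for which some closed set carries a nonzero class $\xi \in h^j$. By \eqref{eq:hContinuity} and Zorn's lemma, there is a minimal closed subset $S$ on which $\xi$ remains nonzero. Suppose two distinct lines of $S$ do not meet. They then have clopen neighborhoods $T_1$ and $T_2$ as above. The class $\xi$ vanishes on $S_1$ and $S_2$ by minimality, and $h^{j-1}(S_0) = 0$, which contradicts \eqref{eq:MV}.

Therefore any two lines of $S$ meet. In particular $S$ is finite, since it has at most one member in each parallel set. If three lines of $S$ pass through a point $p$, then all of them do by (S2), and no other point lies on two of them by (S1). In that case $A_S = \Lam_{I_S(p)}$ and $\rho_S$ is an isomorphism. Otherwise $|I_S(p)| \le 2$ for all $p$. Then $A_S$ is the free product of the algebras $\bbF_2[x_g]/(x_g^2)$ by \eqref{eq:TwoFree}, and both $\ol{C}^*(A_S)$ and $D^*(S)$ are exact. In either case $h^*(S) = 0$, a contradiction.
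\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Koszul}]
Restriction to the algebra $\Lam$ at each point and to $\bbF_2[x_g]/(x_g^2)$ for each line defines a ring homomorphism
\[
\psi : H^*(A_L) \lra R(L,P).
\]
For $S = L$ the sheaf $\calD_S$ is constant, so Proposition \ref{prop:Local} gives $H^j(\ol{C}^*(A_L)) = \Fun(P, J^j)$. The map $H^j(A_L) \to \Fun(L, \bbF_2)$ from \eqref{eq:Cbar} is surjective, since it sends the $j^{th}$ power of $t \in H^1(A_L) = \Fun(L, \bbF_2)$ to $t$. The long exact sequence of \eqref{eq:Cbar} thus breaks into short exact sequences
\[
0 \lra \Fun(P, J^j) \lra H^j(A_L) \lra \Fun(L, \bbF_2) \lra 0.
\]
Comparison with \eqref{eq:Rexact} shows that $\psi$ is an isomorphism. These sequences also show that $H^j(A_L)$ lies in internal degree $j$. That is, the graded coalgebra dual to $A_L$ is Koszul. The cohomology ring of a Koszul coalgebra is its quadratic dual and is a Koszul algebra, with no finiteness assumption \cite[Props.\ 1--3]{PV}. Therefore $R(L,P)$ is Koszul.
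\end{proof}

\end{document}
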